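\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}

\title{Heilbronn characters of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the structure, up to index $r^{cr}$ with $c$ an absolute constant, of every finite group that has a faithful Heilbronn character of degree $r$.
\end{abstract}

\maketitle

\section{Introduction}

A virtual character $\theta$ of a finite group $G$ is a {\it Heilbronn character} if $\gp{\theta|_H,\lambda}\ge 0$ for every subgroup $H$ and every linear character $\lambda$ of $H$. Equivalently, $\theta$ has nonnegative inner product with every monomial character of $G$. The notion originates in \cite{Hei73}: if $G=\Gal(K/k)$ for number fields $K$ and $k$, and $s_0\ne1$, then
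\begin{equation}\label{arith}
\theta=\sum_{\chi\in\operatorname{Irr}(G)}\big(\operatorname{ord}_{s=s_0}L(s,\chi)\big)\,\chi
\end{equation}
is a Heilbronn character, and its degree is the order of $\zeta_K$ at $s_0$.

Stark \cite{Sta74} determined the Heilbronn characters of degree 1. Foote and Murty \cite{FM89} and Foote and Wales \cite{FW90} treated small degrees for solvable groups. For nonsolvable groups the deepest results, due to Foote \cite{Foo97a} and Ginsberg \cite{Gin11}, concern {\it minimal} Heilbronn characters, which in particular restrict to characters on all proper subgroups; see the survey \cite{FGM15}. This leaves open the general problem: what does a Heilbronn character of degree $r$ force on an arbitrary finite group? The lack of Stark-type theorems for nonsolvable groups, already in degree 2, is noted in \cite{HKMS}. In this paper we solve the problem for all $r$ and all groups, up to an index bounded in terms of $r$.

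For genuine characters the answer is Jordan's theorem, with the optimal bound found by Collins \cite{Col07}. Jordan's conclusion is false for Heilbronn characters. We show that it fails only through components of Lie type, much as it does for linear groups in positive characteristic \cite{LP11}. Since Heilbronn characters span the cone dual to the monomial characters, the proof also yields an induction theorem.

The results are new as statements about finite groups, and we make a more limited claim for their arithmetic consequence, Corollary~\ref{zeta}. Proofs of Artin's holomorphy conjecture have recently been announced \cite{AH26}. Granting that conjecture, (\ref{arith}) is a character and a stronger form of the corollary follows from Jordan's theorem. The other results below apply to Heilbronn characters that are not characters, and do not follow from it.

\subsection{Statement of Results}\

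For a Heilbronn character $\theta$ of $G$ put
$$\K=\K(\theta)=\{g\in G\mid \theta(g)=\theta(1)\}.$$
This set need not be a subgroup. Let $\ker\theta$ be the intersection of the kernels of the irreducible characters that have nonzero coefficient in $\theta$, and call $\theta$ {\it faithful} if $\ker\theta=1$. Every Heilbronn character is inflated from a faithful one. In these terms the classical result reads as follows.

\begin{theorem}[Stark]\label{stark}
A Heilbronn character of degree $1$ is a linear character. If it is faithful, the group is cyclic.
\end{theorem}

Our main theorem treats arbitrary degree. A component is said to be of Lie type if its simple quotient is, and its rank is the $BN$-rank of that quotient. We regard ${}^2G_2(3)'\cong L_2(8)$ as having characteristic 2.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $\theta$ be a faithful Heilbronn character of $G$ of degree $r\ge1$, and let $E$ be the product of the components of $G$ of Lie type in odd characteristic. Then
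\begin{enumerate}
\item[(i)] $G$ has at most $r/2$ components, and the ranks of those in $E$ sum to at most $3r$;
\item[(ii)] $G/E$ has an abelian normal subgroup of index at most $r^{cr}$.
\end{enumerate}
If $\theta$ restricts to a character on every subgroup isomorphic to $SL_2(3)$, the same holds with $E$ the product of the components of Lie type in characteristic at least $5$.
\end{theorem}

\noindent{\bf Remark.}
Section~\ref{examples} shows that the bound $r/2$ is attained, that no further characteristic can be excluded in either version, and that the bound in (ii) is best possible apart from the value of $c$. We do not determine the optimal bound.

\medskip
Theorem~\ref{main} is deduced from the next result, which was known for minimal Heilbronn characters \cite{Foo97a,Gin11}. Its analogue for odd primes is false.

\begin{theorem}\label{two}
Let $\theta$ be a Heilbronn character of a finite group $G$. Every $2$-element $t$ with $\theta(t)=\theta(1)$ lies in $\ker\theta$.
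\end{theorem}

By duality this gives an induction theorem with nonnegative coefficients. It may be compared with the faithful Artin induction of Lemke Oliver and Smith \cite{LOS24}, where the coefficients have arbitrary signs.

\begin{corollary}\label{induction}
Let $t$ be an involution of $G$, let $\varepsilon$ be the nontrivial character of $\gp t$, and let $\chi$ be an irreducible character of $G$ with $t\notin\ker\chi$. For all large $n$, both of $n\Ind_{\gp t}^G\varepsilon\pm\chi$ are nonnegative rational combinations of monomial characters.
\end{corollary}

In degree 2 the exceptional component can be identified. This extends the analysis of minimal counterexamples in \cite{Foo97a}.

\begin{corollary}\label{degree2}
Let $\theta$ be a faithful Heilbronn character of $G$ of degree $2$ that restricts to a character on every solvable subgroup. Then $G$ is solvable or has a normal subgroup $SL_2(q)$, with $q$ a power of a prime at least $5$.
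\end{corollary}

The last corollary extends Stark's descent of simple zeros, using only the theorems of Hecke and Langlands as analytic input.

\begin{corollary}\label{zeta}
Let $K/k$ be a Galois extension of number fields, and let $s_0$ be a zero of $\zeta_K$ of order $r\ge1$. There are fields $k\subseteq F\subseteq M\subseteq N\subseteq K$, all Galois over $k$, such that
\begin{enumerate}
\item[(1)] $\zeta_T$ and $\zeta_{T\cap N}$ have the same order at $s_0$ whenever $k\subseteq T\subseteq K$;
\item[(2)] $[F:k]\le r^{cr}$ and $M/F$ is abelian;
\item[(3)] $\Gal(N/M)$ is a central product of at most $r/2$ quasisimple groups of Lie type in characteristic at least $5$.
\end{enumerate}
\end{corollary}

The proofs depend on the Classification of Finite Simple Groups. As in \cite{Foo97a,Gin11}, the starting point is that $\K$ meets each Sylow subgroup in a strongly closed subgroup. We cannot assume that $\theta$ is a character on proper subgroups. Instead we use the fact that, in a simple group, a proper strongly closed subgroup of a Sylow subgroup lies in its Frattini subgroup. This transports information from the prime 2 to all other primes.

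Section~\ref{prelim} collects the preliminary results. Section~\ref{proofs} proves Theorem~\ref{two}, then Theorem~\ref{main}, then the corollaries. Section~\ref{examples} gives examples.

\section{Preliminary Results}\label{prelim}

In this section $\theta$ is a Heilbronn character of $G$. We count $0$ as a character. An {\it M-group} is a group whose irreducible characters are all monomial. Nilpotent groups and metabelian groups are M-groups, and so are quotients of direct products of M-groups. A subgroup $A$ of a Sylow subgroup $P$ is {\it strongly closed} if it contains every element of $P$ that is $G$-conjugate to an element of $A$. Strong closure passes to quotient groups.

\begin{lemma}\label{basic}\
\begin{enumerate}
\item[(1)] The restriction of $\theta$ to a subgroup is a Heilbronn character. If $\theta$ is constant on the cosets of a normal subgroup $N$, it is inflated from a Heilbronn character of $G/N$.
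\item[(2)] If $H\le G$ is an M-group, then $\theta|_H$ is a character, with kernel $H\cap\K$.
\item[(3)] $\K$ is closed under conjugation and powers, and $g\in\K$ if and only if the $p$-part of $g$ lies in $\K$ for every prime $p$. A product of two involutions in $\K$ lies in $\K$.
\item[(4)] If $P\in Syl_p(G)$, then $P\cap\K$ is a strongly closed subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the definition and Frobenius reciprocity. For (3) and (4), apply (2) to cyclic groups, dihedral groups and $P$, and use that $\theta$ is a class function.
\end{proof}

The next lemma follows from the main theorem of \cite[Section 2]{LOS24}. We give a short counting proof.

\begin{lemma}\label{kernel}
If $N\trianglelefteq G$ and $N\subseteq\K$, then $\theta$ is constant on the cosets of $N$. Hence $\ker\theta$ is the largest normal subgroup contained in $\K$, and $\ker(\theta|_M)=M\cap\ker\theta$ for every $M\trianglelefteq G$.
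\end{lemma}

\begin{proof}
Fix a coset $C$ of $N$ and a prime $p$. For a $p'$-element $y$, let $C(y)$ be the set of elements of $C$ with $p'$-part $y$. Suppose $xy\in C(y)$, and put $D=C_N(y)$. Then $C(y)$ consists of the products $x'y$, where $x'$ is a $p$-element of $xD$.

Let $Q$ be a Sylow $p$-subgroup of $D\gp x$ containing $x$. Each $x'$ is conjugate in $D\gp x$ to an element of $x(Q\cap D)$. On the nilpotent group $Q\times\gp y$ the function $\theta$ is a character with $Q\cap D$ in its kernel. Thus $\theta$ is constant on $C(y)$.

We claim that $|D|_p$ divides $|C(y)|$. Let $p^a$ be the order of $xD$. If $a=0$, this is Frobenius' theorem on the number of $p$-elements. If $a>0$, power maps show that $D\gp x\setminus D\gp{x^p}$ contains exactly $(p-1)p^{a-1}|C(y)|$ elements of $p$-power order. By Frobenius' theorem for these two groups, that number is divisible by $p^{a-1}|D|_p$. The claim follows.

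The union of the $N$-conjugates of $C(y)$ therefore has size divisible by $|N|_p$, and these unions partition $C$. So each level set of $\theta$ in $C$ has size divisible by $|N|_p$ for every $p$. Hence $\theta$ is constant on $C$, and $N\le\ker\theta$. For the last assertion, note that $\ker(\theta|_M)$ is $G$-invariant.
\end{proof}

\begin{lemma}\label{comm}
Let $y\in\K$ normalize a $p$-subgroup $P$, and put $A=P\cap\K$. If $P/A$ is abelian, or if $y$ is a $2$-element, then $[P,y]\le A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{kernel} we may pass to $P\gp y/A$ and assume $A=1$. If $P$ is abelian, or if $P\gp y$ is a 2-group, then $P\gp y$ is an M-group with $y$ in the kernel of $\theta$, so $[P,y]\le A$. It remains to consider a 2-element $y$ with $p$ odd. If $y$ does not centralize $P$, some power of $y$ induces an automorphism of order 2 on $P$, and so inverts an element $x\ne1$. This contradicts the abelian case applied to $\gp x$.
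\end{proof}

The {\it sectional $p$-rank} of a group is the largest rank of an elementary abelian $p$-section.

\begin{lemma}\label{rank}
A finite $p$-subgroup of $GL_r(\CC)$ has sectional $p$-rank at most $2r$.
\end{lemma}

\begin{proof}
The group is monomial. Its diagonal subgroup has rank at most $r$, and the quotient has order at most $(r!)_p\le p^r$.
\end{proof}

We need three results on nonabelian simple groups.

\begin{proposition}\label{closed}
Let $L$ be a nonabelian simple group, let $P\in Syl_p(L)$, and let $A$ be strongly closed with $1<A<P$.
\begin{enumerate}
\item[(1)] $A\le\Phi(P)$.
\item[(2)] If $p=2$, then $L$ is $U_3(2^n)$ or $Sz(2^n)$, and $A=Z(P)$.
\item[(3)] If $L$ is of Lie type in characteristic $p$, it has rank $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $p=2$ this is the main theorem of Foote \cite{Foo97}. For odd $p$ it is read off from the list of Flores and Foote \cite[Theorem 1.2]{FF09}. In case (i) of that list, $P$ is homocyclic and $A$ is homocyclic of smaller exponent. In all other cases $A\le P'$.
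\end{proof}

The next result is due to Xu and Zhou \cite{XZ18}, extending Guralnick, Navarro and Tiep \cite{GNT16}.

\begin{proposition}\label{automizer}
Let $L$ be a nonabelian simple group, let $p$ be odd, and let $P\in Syl_p(L)$. If $N_L(P)/PC_L(P)$ has odd order, then $P$ is cyclic or $L\cong L_2(q)$ with $q=p^f\equiv3\pmod 4$.
\end{proposition}

\begin{proposition}\label{sizes}
There is an absolute constant $a\ge1$ such that the following hold for every nonabelian simple group $L$, of sectional $2$-rank $s$.
\begin{enumerate}
\item[(1)] If $L$ is not of Lie type in odd characteristic, then $|\Aut(L)|\le s^{as}$.
\item[(2)] If $L$ is of Lie type of rank $\ell$ in odd characteristic, then $\ell\le s+2$, and there is a cyclic subgroup $\Psi$ of $\Aut(L)$ with $|\Aut(L):L\Psi|\le24\ell$.
\item[(3)] Let $L$ be of Lie type in characteristic $3$, and let $A$ be a proper strongly closed subgroup of $P\in Syl_3(L)$. If $P/A$ has sectional $3$-rank $s'$, then $|\Aut(L)|\le a^{s'}$.
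\end{enumerate}
\end{proposition}

\begin{proof}
Always $s\ge2$, so finitely many groups may be ignored in (1). For $A_n$ we have $s\ge2\lfloor n/4\rfloor$. For groups of Lie type in characteristic $p\in\{2,3\}$, the table of $p$-ranks in \cite[Section 3.3]{GLS3} shows that $\log|\Aut(L)|$ is at most a constant multiple of the $p$-rank. This proves (1), and it proves (3) when $A=1$. If $A\ne1$ in (3), Proposition~\ref{closed} shows that $L$ is $L_2(q)$, $U_3(q)$ or ${}^2G_2(q)$ and that $A\le\Phi(P)$. Then $3^{s'}\ge q$ and $|\Aut(L)|\le q^{10}$.

In (2), a Cartan subgroup of the universal version of $L$ is a direct product of $\ell$ cyclic groups of even order, and the center of that version is generated by two elements. Hence $s\ge\ell-2$. Take $\Psi$ to be the group of field automorphisms. By \cite[Theorem 2.5.12]{GLS3}, diagonal automorphisms contribute at most $4\ell$ to the index, and graph automorphisms at most 6.
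\end{proof}

\section{The Proofs of the Main Theorems}\label{proofs}

\subsection{The Proof of Theorem~\ref{two}}\

Let $(G,\theta)$ be a counterexample with $|G|$ minimal. Passing to $G/\ker\theta$ shows that $\theta$ is faithful. Fix an involution $t\in\K$.

\begin{lemma}\label{quasi}
$G$ is quasisimple, and $Z(G)\cap\K=1$.
\end{lemma}

\begin{proof}
Let $M$ be a proper normal subgroup. By Lemma~\ref{kernel}, $\theta|_M$ is faithful, so by minimality $M\cap\K$ contains no involution. In particular $G=\gp{t^G}$.

Since $F(G)$ is nilpotent, $F(G)\cap\K=\ker(\theta|_{F(G)})=1$. By Lemma~\ref{comm}, $t$ centralizes every $O_p(G)$, so $F(G)=Z(G)$. If $G$ were solvable we would have $G=F(G)$, contrary to $t\in\K$. So $G$ is not solvable.

Suppose $M\gp t=G$, and let $t\in S\in Syl_2(G)$. The strongly closed subgroup $S\cap\K$ meets $M$ trivially, so it equals $\gp t$. By the $Z^*$-Theorem \cite{Gla66}, $G=\gp{t^G}=O_{2'}(G)\gp t$. This group is solvable by the Odd Order Theorem, a contradiction.

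Thus $H=M\gp t$ is proper, and minimality gives $t\in\ker(\theta|_H)$. Hence
$$[M,t]\le M\cap\ker(\theta|_H)=\ker(\theta|_M)=1.$$
As $G=\gp{t^G}$, every proper normal subgroup is central. Since $G$ is not solvable, it is quasisimple.
\end{proof}

Put $Z=Z(G)$, and let bars denote images in $G/Z$. Let $P\in Syl_p(G)$ and $A=P\cap\K$. Then $\ov A\cong A$ is strongly closed in $\ov P$. Moreover,
\begin{equation}\label{lift}
\text{if $\ov A=\ov P$, then $A=P$.}
\end{equation}
Indeed, in that case $P=A\times(P\cap Z)$, while transfer gives $P\cap Z=P\cap Z\cap G'\le P'\le A$.

\begin{lemma}\label{even}
Every $2$-element of $G$ lies in $\K$.
\end{lemma}

\begin{proof}
Take $p=2$, and suppose $A\ne P$. Then $1<\ov A<\ov P$ by (\ref{lift}). By Proposition~\ref{closed}, $\ov G$ is $U_3(q)$ or $Sz(q)$ with $q=2^n\ge4$, and $\ov A=Z(\ov P)$. All involutions of $\ov G$ are conjugate, so each is the image of an involution in $\K$.

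A Cartan subgroup of $N_{\ov G}(\ov P)$ contains an element $\ov y$ of order $q-1$ that acts fixed point freely on the abelian group $\ov P/\ov A$ and is inverted by an involution. So $\ov y$ is a product of two involutions. By Lemma~\ref{basic}(3) it has a preimage $y\in\K$, and $y$ normalizes $P$.

We check that $P/A$ is abelian. This is clear if $P\cap Z=1$. Otherwise $\ov G\cong Sz(8)$, and $V=\ov P/\ov A$ is an irreducible $\gp y$-module of order 8. Commutation in $P/A$, followed by a linear character of $P\cap Z$, gives a $y$-invariant alternating form on $V$. Its radical is nonzero because $\dim V$ is odd, so the radical is $V$. Thus $P/A$ is abelian here too.

Lemma~\ref{comm} now gives $[P,y]\le A$, contrary to the action of $\ov y$.
\end{proof}

\begin{lemma}\label{odd}
For every prime $p$, every $p$-element of $G$ lies in $\K$.
\end{lemma}

\begin{proof}
Let $p$ be the smallest prime for which this fails. Then $p$ is odd, and $\ov A\le\Phi(\ov P)<\ov P$ by (\ref{lift}) and Proposition~\ref{closed}.

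Each 2-element of $N_{\ov G}(\ov P)$ is the image of a 2-element $u\in N_G(P)$, and $u\in\K$. Lemma~\ref{comm} gives $[\ov P,\ov u]\le\ov A\le\Phi(\ov P)$, so $\ov u$ centralizes $\ov P$ by coprime action. Hence Proposition~\ref{automizer} applies to $\ov G$.

Suppose $\ov P$ is cyclic, so that $P$ is abelian. By Burnside's normal complement theorem there are a prime $\ell$ dividing $p-1$ and an $\ell$-element $y\in N_G(P)$ acting nontrivially on $\ov P$. Then $[\ov P,\ov y]=\ov P$. But $y\in\K$ because $\ell<p$, so $[P,y]\le A$ by Lemma~\ref{comm}, a contradiction.

Thus $\ov G\cong L_2(q)$ with $q=p^f\equiv3\pmod4$. The Schur multiplier has order 2, and $Z$ has odd order by Lemmas~\ref{quasi} and~\ref{even}, so $Z=1$. An element $y\in N_G(P)$ of order $(q-1)/2$ is a product of two involutions, and hence lies in $\K$. As $P$ is abelian, Lemma~\ref{comm} gives $P=[P,y]\le A$, again a contradiction.
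\end{proof}

By Lemmas~\ref{odd} and~\ref{basic}(3), $G=\K$. Then $G=\ker\theta=1$, a contradiction. This proves Theorem~\ref{two}. \qed

\subsection{The Proof of Theorem~\ref{main}}\

Let $\theta$ be faithful of degree $r$. By Theorem~\ref{stark} we may assume $r\ge2$. We prove both versions together. Let $L_1,\dots,L_m$ be the components of $G$, numbered so that $E=L_1\cdots L_n$. Put $\ov L_i=L_i/Z(L_i)$ and $\ov L=\ov L_1\times\cdots\times\ov L_m$.

By Theorem~\ref{two}, $\theta$ restricts to a faithful character of a Sylow 2-subgroup of $G$. If $s_i$ is the sectional 2-rank of $\ov L_i$, Lemma~\ref{rank} therefore gives
\begin{equation}\label{sum}
s_1+\cdots+s_m\le2r.
\end{equation}
By Lemma~\ref{kernel}, $\theta$ also restricts to a faithful character of $F(G)$.

\begin{lemma}\label{count}
Conclusion {\rm(i)} holds.
\end{lemma}

\begin{proof}
Let $S_i\in Syl_2(L_i)$. If $S_i$ is nonabelian, put $H_i=S_i$. Otherwise Burnside's theorem provides $y_i\in N_{L_i}(S_i)$ not centralizing $S_i$, and we put $H_i=S_i\gp{y_i}$. In both cases $H_i$ is an M-group and $H_i'$ is a nontrivial 2-group, so $H_i'\not\subseteq\K$.

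The product $H_1\cdots H_m$ is an M-group. So $\theta$ pulls back to a character of $H_1\times\cdots\times H_m$, which is a sum of irreducible characters $\psi_1\times\cdots\times\psi_m$. For each $i$, some summand has $\psi_i$ nonlinear. A summand with $j$ nonlinear factors has degree at least $2^j\ge2j$. Hence $r\ge2m$.

By Proposition~\ref{sizes}(2) and (\ref{sum}), the ranks $\ell_1,\dots,\ell_n$ of the components in $E$ sum to at most $2r+2n\le3r$.
\end{proof}

\begin{lemma}\label{fitting}
There is a normal subgroup $C$ of $G$ of index at most $r^{5r}$ that contains all components, and such that the kernel $B$ of the map $C\to\Aut(\ov L)$ is central in $C$. Moreover $B\cap\K=1$.
\end{lemma}

\begin{proof}
Let $B$ be a maximal abelian normal subgroup of $G$, and put $R=C_{F(G)}(B)$ and $C=C_G(R)$. Every abelian normal subgroup of $G$ inside $R$ lies in $B$. Hence $Z(R)=B$. Also $R$ has class at most 2: if its class were $e\ge3$, then $\gamma_{e-1}(R)$ would be abelian and not central in $R$.

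The group $G$ permutes the distinct irreducible constituents $\chi_j$ of the faithful character $\theta|_R$. The subgroup $G_1$ fixing all of them has index at most $r!$. Put $d_j=\chi_j(1)$ and $Q_j=R/\ker\chi_j$. Then $Z(Q_j)$ is cyclic of index $d_j^2$ in $Q_j$, and $G_1$ centralizes it. So the group induced by $G_1$ on $Q_j$ has order at most
$$|\Aut(Q_j/Z(Q_j))|\cdot|\operatorname{Hom}(Q_j/Z(Q_j),Z(Q_j))|\le d_j^{\,4\log_2d_j+2}\le r^{4d_j}.$$
Since $\sum d_j\le r$ and $\bigcap\ker\chi_j=1$, we obtain $|G:C|\le r!\,r^{4r}\le r^{5r}$.

The components of $G$ centralize $F(G)$, so they lie in $C$. Also $F(C)=C\cap F(G)=Z(R)=B$, which is central in $C$. An element of $C$ acting trivially on $\ov L$ centralizes every component, hence centralizes $F^*(C)$, and so lies in $B$. Finally $B\cap\K=1$ because $B\le F(G)$.
\end{proof}

\begin{lemma}\label{small}
We have $\prod_{i>n}|\Aut(\ov L_i)|\le(2r)^{2ar}a^{2r}$.
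\end{lemma}

\begin{proof}
By Proposition~\ref{sizes}(1) and (\ref{sum}), the components that are not of Lie type in odd characteristic contribute at most $(2r)^{2ar}$. It remains to treat the components of characteristic 3 in the second version of the theorem. Let $I$ be the set of their indices. Choose $P_i\in Syl_3(L_i)$ for $i\in I$, and put $P=\prod_{i\in I}P_i$ and $A=P\cap\K$. The projection $\ov A_i$ of $A$ to $\ov L_i$ is strongly closed in $\ov P_i$.

Suppose $\ov A_i=\ov P_i$. For each $x\in P_i$ there is $z\in C_P(L_i)$ with $xz\in A$. If $g\in L_i$ and $x^g\in P_i$, then $(xz)^g=x^gz$ lies in $A$, and hence $x^{-1}x^g\in A$. Since $L_i$ is perfect, the Focal Subgroup Theorem gives $P_i\le A$.

Now $Z(L_i)\le F(G)$ meets $\K$ trivially, so its order is prime to 3. Thus $L_i$ is a quotient of the universal version of $\ov L_i$, and it contains a subgroup $T$ isomorphic to $SL_2(3)$ or $A_4$. In either case $\theta|_T$ is a character. As $T$ is generated by 3-elements, $T\subseteq\K$. This contradicts Theorem~\ref{two}.

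So $\ov A_i<\ov P_i$ for every $i\in I$. The group $\prod_{i\in I}\ov P_i/\ov A_i$ is a quotient of $P/A$, which embeds in $GL_r(\CC)$. By Lemma~\ref{rank} and Proposition~\ref{sizes}(3), these components contribute at most $a^{2r}$.
\end{proof}

We can now prove (ii). For $i\le n$ let $\Psi_i\le\Aut(\ov L_i)$ be given by Proposition~\ref{sizes}(2). Regard
$$\Psi=\Psi_1\times\cdots\times\Psi_n\qquad\text{and}\qquad X=\ov L_1\Psi_1\times\cdots\times\ov L_n\Psi_n$$
as subgroups of $\Aut(\ov L)$ acting trivially on the other factors. By Lemmas~\ref{count} and~\ref{small},
$$|\Aut(\ov L):X|\le m!\prod_{i\le n}24\ell_i\prod_{i>n}|\Aut(\ov L_i)|\le r^{c_1r}$$
for an absolute constant $c_1$.

Let $H$ be the preimage of $\Psi$ in $C$. The preimage of $X$ in $C$ is then $EH$, so $|G:EH|\le r^{(5+c_1)r}$. Since $\Psi$ is abelian, $H'\le B\le Z(H)$, and $H$ is nilpotent. Hence $\theta|_H$ is afforded by a monomial representation of degree $r$. The elements represented by diagonal matrices form a subgroup $H_1$ of index at most $r!$, and $H_1'\le B\cap\K=1$.

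Thus $EH_1/E$ is an abelian subgroup of $G/E$ of index at most $r^{(6+c_1)r}$. By the Chermak--Delgado theorem \cite[Theorem 1.41]{Isa08}, $G/E$ has a characteristic abelian subgroup whose index is at most the square of this number. This proves Theorem~\ref{main}. \qed

\subsection{The Proofs of Corollaries~\ref{induction}, \ref{degree2} and \ref{zeta}}\

For Corollary~\ref{induction}, put $\psi=\Ind_{\gp t}^G\varepsilon$. Let $\mathcal C$ be the rational cone generated by $-\psi$ and the monomial characters, inside the rational span of $\operatorname{Irr}(G)$. An integral vector $\theta$ of the dual cone is a Heilbronn character with $\gp{\theta,\psi}=0$, which means $\theta(t)=\theta(1)$. By Theorem~\ref{two}, $t\in\ker\theta$, so $\gp{\theta,\chi}=0$. Farkas' lemma now gives $\pm\chi\in\mathcal C$. Since $\psi$ is itself monomial, the corollary follows.

\medskip
For Corollary~\ref{degree2}, assume $G$ is not solvable. In the proof of Lemma~\ref{fitting} we now have $|G:G_1|\le2$ and $|Q_j:Z(Q_j)|\le4$, so $G/C$ is solvable. If there were no component, then $C=B$ and $G$ would be solvable. So by Theorem~\ref{main}, $G$ has exactly one component $L$, and $L$ is normal.

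The determinant of the virtual character $\theta|_L$ is trivial because $L$ is perfect. Thus $\theta$ maps every nilpotent subgroup of $L$ into $SL_2(\CC)$. By Theorem~\ref{two}, a Sylow 2-subgroup $S$ of $L$ embeds in $SL_2(\CC)$. It is not cyclic, so it is generalized quaternion and acts irreducibly. The odd part of $Z(L)$ commutes with $S$, so it acts by scalars of determinant 1 and is therefore trivial. By the theorems of Brauer--Suzuki and Gorenstein--Walter (see \cite{Gor80}), $L$ is $2.A_7$ or $SL_2(q)$ with $q$ odd.

Suppose $L$ is $2.A_7$ or $q$ is a power of 3. Then a Sylow 3-subgroup $P$ of $L$ is elementary abelian and noncyclic, and $N_L(P)$ acts irreducibly on it. Since $P$ does not embed in $SL_2(\CC)$, we have $P\cap\K\ne1$, and so $P\subseteq\K$. But $L$ has a subgroup $SL_2(3)$, which is generated by 3-elements and on which $\theta$ is a character. Its involution then lies in $\K$, contrary to Theorem~\ref{two}.

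\medskip
For Corollary~\ref{zeta}, let $G=\Gal(K/k)$ and let $\theta$ be given by (\ref{arith}). If $H\le G$ and $\psi$ is a character of $H$, then $\gp{\theta|_H,\psi}$ is the order at $s_0$ of the Artin $L$-function of $\psi$ for $K/K^H$. By class field theory and Hecke's theorem, $\theta$ is a Heilbronn character, and its degree is $r$.

Let $N$ be the fixed field of $\ker\theta$. The averages of $\theta$ over $H$ and over $H\ker\theta$ are equal, which gives (1). The faithful Heilbronn character that $\theta$ defines on $\Gal(N/k)$ is the one attached to $N/k$ by (\ref{arith}). Every irreducible character of $SL_2(3)$ is monomial or tetrahedral, so by Langlands' theorem \cite{Lan80} this Heilbronn character restricts to a character on every subgroup $SL_2(3)$. The second version of Theorem~\ref{main} now gives (2) and (3). \qed

\section{Examples}\label{examples}

If $\beta$ is a Brauer character of $G$ in characteristic $p$, then $g\mapsto\beta(g_{p'})$ is a virtual character \cite[Theorem 1]{Gre55}. We call it the {\it lift} of $\beta$.

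\subsection{Groups of Lie type}\

The following example, for $q$ prime, corresponds to the exceptional groups in \cite{Foo97a}.

\begin{proposition}
Let $q\ge5$ be a power of an odd prime $p$, and let $\theta$ be the lift of the natural Brauer character of $SL_2(q)$. Then $\theta$ is a faithful Heilbronn character of degree $2$, and $\K$ contains every $p$-element. If $p\ge5$, then $\theta$ restricts to a character on every solvable subgroup.
\end{proposition}

\begin{proof}
Let $H\le SL_2(q)$. If $H$ has a normal Sylow $p$-subgroup $U$, then $\theta|_H$ is inflated from a Brauer character of the $p'$-group $H/U$, so it is a character. Otherwise $H$ contains two $p$-elements with different fixed lines. By Dickson's theorem (see \cite{Gor80}), $H$ then contains some $SL_2(q_0)$ with $q_0$ a power of $p$, or $SL_2(5)$. In particular $-1\in H'$, and $H$ is nonsolvable if $p\ge5$. Since $\theta(-g)=-\theta(g)$, the restriction $\theta|_H$ is orthogonal to every linear character.

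Finally, $\theta$ is faithful because $\theta(-1)=-2$ and every nontrivial normal subgroup contains $-1$.
\end{proof}

Thus Theorem~\ref{two} and Corollary~\ref{induction} have no analogue for odd primes. Letting $q$ grow shows that no further characteristic can be excluded in Theorem~\ref{main}. On $SL_2(q)^m$, the sum of the $m$ inflations of $\theta$ is a faithful Heilbronn character of degree $2m$, so the bound $r/2$ is attained.

\subsection{Symmetric groups}\

The standard character of $S_{r+1}$ shows that the bound $r^{cr}$ has the right form. For genuine characters of degree $r\ge71$ the optimal index is $(r+1)!$ by \cite{Col07}. Heilbronn characters exceed this even when $E=1$.

\begin{proposition}
For every prime $p\ge7$, the group $S_p$ has a faithful Heilbronn character of degree $p-2$.
\end{proposition}

\begin{proof}
Let $\pi$ be the permutation character, and let $\theta$ be the lift of the Brauer character $\pi-2$ in characteristic $p$. Then $\theta=\pi-2$ except on $p$-cycles, where $\theta=p-2$.

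Let $H\le S_p$. If $p\nmid|H|$, then $H$ is intransitive and $\theta|_H=\pi|_H-2$ is a character. Otherwise let $P\in Syl_p(H)$ and put $e=|N_H(P):P|$, a divisor of $p-1$. If $e=1$, then $H$ has a normal $p$-complement, which is trivial because $H$ is primitive. So $H=P$ and $\theta|_H$ is constant. If $e>1$, then $P\le H'$, and $H$ contains $(p-1)|H|/(pe)$ cycles of length $p$. For a linear character $\lambda$ of $H$ we obtain
$$\gp{\theta|_H,\lambda}=\gp{\pi|_H,\lambda}-2\gp{1,\lambda}+(p-1)/e\ge0.$$
Finally, $\theta$ is faithful because 3-cycles do not lie in $\K$.
\end{proof}

So when $r+2\ge7$ is prime, the optimal bound in Theorem~\ref{main}(ii) is at least $(r+2)!$.

\end{document}
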